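\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PVar}{\textup{(PVar$_\beta$)}}
\newcommand{\Dim}{\textup{(Dim$_\alpha$)}}
\newcommand{\Par}[1]{\textup{(Par$_{#1}$)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
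\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Exact Convergence Rates of Empirical Unbalanced Optimal Transport at the Critical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study how fast the empirical measure of a spatio-temporal point process converges in the $(p,C)$-Kantorovich--Rubinstein distance when the dimension of the domain has the critical value $2p$. The known bounds then carry a logarithmic factor. We prove that this factor is absent on compact subsets of $\RR^d$ and on compact $d$-dimensional manifolds whenever $d=2p\geq3$. This holds for every intensity measure and needs only a variance bound. The result is new already for independent samples, where it removes the logarithm from the theorem of Fournier and Guillin. For example, $\EE[W_2^2(\hat\mu_n,\mu)]=O(n^{-1/2})$ for every compactly supported law on $\RR^4$. More generally, if the domain has a H\"older parametrization with $d$ parameters, the logarithm enters the transport cost with exponent $1$, $1/2$ or $0$ according as $d=1$, $d=2$ or $d\geq3$. We obtain matching minimax lower bounds, uniformly in $C$ and for every degree of long-range dependence. This answers a question and confirms a conjecture of Struleva, Hundrieser, Schuhmacher and Munk.
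\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Unbalanced optimal transport and the critical dimension}

Optimal transport (OT) compares two measures through the least cost of rearranging one into the other \citep{villani}. Let $(\XC,\rho)$ be a complete separable metric space, let $\MC(\XC)$ be the set of its finite Borel measures, and write $m_\mu=\mu(\XC)$. For $p\geq1$ and measures of equal mass, the Wasserstein distance $W_p(\mu,\nu)$ is the $p$-th root of the minimum of $\int\rho^p\,d\pi$ over all couplings $\pi$.

Measures obtained by counting events seldom have equal masses. Unbalanced OT therefore lets part of the mass go unmatched at a price. We work with the following version, studied by \citet{heinemann} for finitely supported measures and by \citet{struleva} in general.

\begin{definition}
Let $p\geq1$ and $C>0$. The \emph{$(p,C)$-Kantorovich--Rubinstein distance} (KRD) between $\mu,\nu\in\MC(\XC)$ is given by
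\begin{equation}\label{eq:KR}
\KR_{p,C}^p(\mu,\nu):=\inf_{\pi}\ \int\rho^p\,d\pi+\frac{C^p}{2}\,(m_\mu+m_\nu-2m_\pi).
\end{equation}
The infimum runs over all \emph{sub-couplings}, that is, measures $\pi$ on $\XC^2$ whose marginals satisfy $\pi_1\leq\mu$ and $\pi_2\leq\nu$.
\end{definition}

The speed at which empirical measures converge in these distances depends on how the dimension $\alpha$ of the domain compares with $2p$. Coarse scales dominate the error if $\alpha<2p$, and fine scales dominate if $\alpha>2p$. At the \emph{critical dimension} $\alpha=2p$, the usual multiscale bounds charge the same amount to every scale and so produce a logarithm. This paper investigates when that logarithm is really present.

\subsection{Spatio-temporal point processes}

We adopt the sampling model of \citet{struleva}. Let $\Xi$ be a \emph{spatio-temporal} (ST) point process on $\XC\times\TC$, where $\TC$ is $\RR$ or $\ZZ$. We assume that $\Xi$ is \emph{weakly time-stationary}: its first two moment measures are finite over bounded time intervals and invariant under time shifts. The empirical measure and the population measure are
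\[
\hat\mu_t:=t^{-1}\,\Xi(\,\cdot\times(0,t]),\qquad \mu:=\EE[\hat\mu_t],
\]
and $\mu$ does not depend on $t$. Temporal dependence is measured by a parameter $\beta\in[0,1)$ and dimension by a parameter $\alpha$.
\begin{description}
\item[(PVar$_\beta$)] For some $\kappa,t_0>0$, all $t\geq t_0$ and all finite Borel partitions $(A_i)$ of $\XC$, we have $\sum_i\Var(\Xi(A_i\times(0,t]))\leq\kappa t^{1+\beta}$.
\item[(Dim$_\alpha$)] For some $A>0$ and all $\eps\in(0,C]$, the space $\XC$ can be covered by at most $A\eps^{-\alpha}$ balls of radius $\eps$.
\end{description}
Independent sampling and Poisson processes satisfy \PVar{} with $\beta=0$. \citet[Section 4]{struleva} verify the condition for classes of cluster, Hawkes and log-Gaussian Cox processes. With the effective sample size $n:=t^{1-\beta}$, their main result, Theorem 3.3, reads\footnote{Numbers of statements refer to the arXiv version. Theorem 3.3 is printed there with the first power of the logarithm. The introduction and the proof give the power $1/p$, and we compare with this stronger form.}
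\begin{equation}\label{eq:old}
\EE[\KR_{p,C}(\hat\mu_t,\mu)]\lesssim_{p,\alpha,A,\kappa,m_\mu} Cn^{-1/2p}+
\begin{cases}
C^{1-\alpha/2p}n^{-1/2p}&\text{if }\alpha<2p,\\
n^{-1/2p}\log^{1/p}(2+C^pn^{1/2})&\text{if }\alpha=2p,\\
n^{-1/\alpha}&\text{if }\alpha>2p.
\end{cases}
\end{equation}
They leave open the correct rate for $\alpha=2p$ (Remark 3.9$(iii)$). They also conjecture that errors of order $t^{(-1+\beta)/\alpha}$ do occur when $\beta>0$ (Remark 5.4).

\subsection{Main results}

Consider first $\XC=[0,1]^d$ with $d=2p\geq3$. We show that \PVar{} implies, for all $C>0$ and $t\geq t_0$,
\begin{equation}\label{eq:new}
\EE[\KR_{p,C}(\hat\mu_t,\mu)]\lesssim_d (C+1)\,\kappa^{1/2p}\,t^{(-1+\beta)/2p}.
\end{equation}
Thus the logarithm in \eqref{eq:old} can be deleted. No assumption is made on $\mu$, which may be singular or have a disconnected support.

The general statement involves the following geometric condition. Throughout, $|\cdot|$ is the maximum norm on $\RR^d$.
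\begin{description}
\item[(Par$_{\alpha,d}$)] There are a compact set $K\subseteq[0,1]^d$, a constant $L>0$ and a surjection $\Phi\colon K\to\XC$ such that $\rho(\Phi(u),\Phi(v))\leq L|u-v|^{d/\alpha}$ for all $u,v\in K$.
\end{description}
This condition implies \Dim{}. With $\alpha=d$ it holds for compact subsets of $\RR^d$ and for compact $d$-dimensional manifolds. Put
\begin{equation}\label{eq:gamma}
\gamma_1:=1,\qquad\gamma_2:=\tfrac12,\qquad\gamma_d:=0\quad\text{for }d\geq3.
\end{equation}
Theorem \ref{thm:main} shows that under \Par{2p,d} the exponent $1/p$ of the logarithm in \eqref{eq:old} can be replaced by $\gamma_d/p$.

These exponents are optimal. For $d\leq2p$, let $\XC_{d,p}$ be the cube $[0,1]^d$ with the metric $|u-v|^{d/2p}$. All of these spaces have covering numbers of order $\eps^{-2p}$. By Theorem \ref{thm:minimax}, the minimax risk on $\XC_{d,p}$ under \PVar{} is of order
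\[
C\wedge\Big(n^{-1/2p}\big(C+\log^{\gamma_d/p}(2+C^pn^{1/2})\big)\Big),\qquad n=t^{1-\beta},
\]
for every $\beta\in[0,1)$, uniformly in $C$ and $t$. The same theorem shows that the two non-critical rates in \eqref{eq:old} are minimax optimal on the ordinary cube for every $\beta$. Finally, Proposition \ref{prop:plugin} provides a single process whose error is at least of order $t^{(-1+\beta)/\alpha}$ at all times, which confirms the conjecture.

\subsection{Consequences and discussion}

For $n$ independent observations, our bound removes the logarithm from the critical case of \citet[Theorem 1]{fg} for all $p>1$, under the same moment condition (Corollary \ref{cor:W}). This includes the quadratic cost in dimension four. On the unit cube, the empirical measure turns out to be minimax optimal in KRD up to constants for all $d$, $p$, $C$ and $\beta$.

A condition beyond \Dim{} is unavoidable, because the logarithm in \eqref{eq:old} is attained on $\XC_{1,p}$. Covering numbers therefore do not determine the critical rate. Our lower bounds concern estimation of the measure $\mu$. They do not close the logarithmic gaps for estimation of the number $\KR_{p,C}(\mu,\nu)$.

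\subsection{Related work on empirical optimal transport}

Multiscale bounds for empirical measures go back to \citet{dudley} and were developed by \citet{dss}, \citet{blg}, \citet{fg} and \citet{wb}. For arbitrary laws on $[0,1]^d$ with $d=2p$, the resulting bound is $\EE[W_p^p(\hat\mu_n,\mu)]\lesssim n^{-1/2}\log n$. \citet{hsm} record as open whether this logarithm is of the correct order. It is present in the explicit estimates of \citet{fournier} and in the recent extension to dependent processes by \citet{pp}, and it is the bound quoted by \citet{kw}.

Better bounds were known in two situations. If $\mu$ has a density bounded above and below, the rate is $n^{-1/d}$ for $d\geq3$; see, e.g., \citet{divol}. If $(d,p)=(2,1)$, the rate $(\log n/n)^{1/2}$ is due to \citet{akt} for the uniform law and to \citet{talagrand} for general laws. \citet{bl} gave a Fourier proof of it that allows dependence. Our upper bound for $d=2$ adapts their argument to the KRD, and our upper bound for $d=1$ is that of \citet{struleva}. The main new result is the case $d\geq3$.

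Its proof places a more regular function between two Kantorovich potentials. Related comparisons underlie the inequalities between Wasserstein and Zolotarev distances of \citet{rio} and \citet{bb}, and inf-convolution is a standard tool in OT \citep{bgl}. Our proof also keeps the \emph{gap} between the potentials and uses it to absorb the fluctuations. The remaining terms are summed with Kolmogorov's inequality for a maximal function and a telescoping argument of Bellman type, in the spirit of \citet{ntv}.

Minimax lower bounds without the critical logarithms were given by \citet{sp} and \citet{nwb} for independent samples, and by \citet{struleva} for Poisson processes. \citet{pmk} recently proved the lower bound with the logarithm for $W_1$ and independent samples in the plane. We use a hypercube argument going back to \citet{assouad}, combined with a process in random scenery in the spirit of \citet{ks}.

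\subsection{Outline}

Section \ref{sec:KRD} collects deterministic facts about the KRD. Section \ref{sec:upper} states the upper bounds and proves the main case $d\geq3$. Section \ref{sec:process} constructs point processes that are extremal under \PVar{}, and Section \ref{sec:lower} derives the lower bounds. The remaining proofs are in Appendices \ref{app:A}--\ref{app:D}.

\subsection{Notation}

We write $a\lesssim_\theta b$ if $a\leq cb$ for a constant $c$ depending only on $\theta$, and $a\asymp_\theta b$ if also $b\lesssim_\theta a$. Further, $a\wedge b=\min(a,b)$, $a_+=\max(a,0)$ and $\|X\|_2=\EE[|X|^2]^{1/2}$.

Let $\Omega:=[0,1]^d$. We denote by $\DC_j$ its partition into $2^{jd}$ half-open dyadic cubes of side $2^{-j}$, with the faces on $\partial\Omega$ included. A dyadic cube $Q$ has side length $\ell_Q$, which is also its diameter, and a set $\ch(Q)$ of $2^d$ children. A \emph{dyadic partition} $\PC$ is a finite partition of $\Omega$ into dyadic cubes. The set of dyadic cubes that strictly contain a member of $\PC$ is denoted by $\PC^\circ$. The Lebesgue average of a function $g$ over $Q$ is $g_Q$.

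\section{Preliminaries on the Kantorovich--Rubinstein distance}\label{sec:KRD}

The infimum in \eqref{eq:KR} is attained, and $\KR_{p,C}$ is a metric on $\MC(\XC)$ that metrizes weak convergence \citep[Propositions 2.1, 2.5 and 2.6]{struleva}. We need three further facts, which are proved in Appendix \ref{app:A}.

\subsection{Dual bounds}

For a Borel set $Z\subseteq\XC$, let $\FC(Z)$ be the set of functions $f\colon Z\to\RR$ with $|f|\leq C^p/2$ and $|f(x)-f(y)|\leq\rho^p(x,y)$ for all $x,y\in Z$.

\begin{proposition}[Test functions]\label{prop:dual}
If $\mu,\nu\in\MC(\XC)$ are concentrated on $Z$, then
\[
\KR_{p,C}^p(\mu,\nu)\geq\sup_{f\in\FC(Z)}\Big|\int f\,d(\mu-\nu)\Big|.
\]
Equality holds if $p=1$ and $Z=\XC$.
\end{proposition}

\subsection{Reduction to the unit cube}

For $q,\tau>0$ and $\mu,\nu\in\MC(\Omega)$, define
\[
T_{q,\tau}(\mu,\nu):=\inf_\pi\ \int|u-v|^q\,d\pi(u,v)+\frac\tau2\,(m_\mu+m_\nu-2m_\pi),
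\]
where $\pi$ runs over sub-couplings. At the critical dimension, everything reduces to $q=d/2$.

\begin{lemma}[Transfer to the cube]\label{lem:transfer}
Assume \Par{2p,d}. There is a Borel map $\Psi\colon\XC\to\Omega$ such that, for all $\mu,\nu\in\MC(\XC)$ and $C>0$,
\[
\KR_{p,C}^p(\mu,\nu)\leq L^p\,T_{d/2,\,(C/L)^p}(\Psi_\#\mu,\Psi_\#\nu).
\]
\end{lemma}

\subsection{The dyadic bound}

The next estimate is a form of the classical multiscale bound. It yields all of our upper bounds except those with $d=2q\geq2$.

\begin{proposition}[Dyadic bound]\label{prop:dyadic}
For $\mu,\nu\in\MC(\Omega)$ put $V_j:=\sum_{Q\in\DC_j}|\mu(Q)-\nu(Q)|$. For all integers $0\leq j_0\leq J$,
\[
T_{q,\tau}(\mu,\nu)\leq\frac\tau2V_{j_0}+\sum_{j=j_0+1}^J2^{-(j-1)q}V_j+2^{-Jq}m_\mu.
\]
\end{proposition}

\section{Upper bounds for empirical unbalanced optimal transport}\label{sec:upper}

\subsection{Statistical error bounds at the critical dimension}

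We state the main result for an arbitrary random measure. Recall the exponents $\gamma_d$ from \eqref{eq:gamma}.

\begin{theorem}[Estimation of a measure at the critical dimension]\label{thm:main}
Let $p\geq1$ and let $(\XC,\rho)$ satisfy \Par{2p,d}. Let $\mu\in\MC(\XC)$, let $\hat\mu$ be a random element of $\MC(\XC)$, and let $\sigma>0$ be such that
\begin{equation}\label{eq:ms}
\EE\big[|\hat\mu(A)-\mu(A)|^2\big]\leq\sigma^2\quad\text{for every Borel set }A.
\end{equation}
Then, for all $C>0$,
\[
\EE[\KR_{p,C}^p(\hat\mu,\mu)]\lesssim_d C^p\sigma+L^p\sigma\log^{\gamma_d}\Big(2+\frac{C^pm_\mu}{L^p\sigma}\Big).
\]
In particular, $\EE[\KR_{p,C}^p(\hat\mu,\mu)]\lesssim_d(C^p+L^p)\,\sigma$ if $d\geq3$.
\end{theorem}

Under \PVar{}, the measure $\hat\mu_t$ satisfies \eqref{eq:ms} with $\sigma^2=\kappa t^{-1+\beta}$. Jensen's inequality then gives the following.

\begin{corollary}\label{cor:ST}
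Let $\XC$ satisfy \Par{2p,d} and let $\Xi$ be a weakly time-stationary ST point process satisfying \PVar{}. Then, for all $t\geq t_0$ and $C>0$,
\[
\EE[\KR_{p,C}(\hat\mu_t,\mu)]\lesssim_d\kappa^{1/2p}\,t^{(-1+\beta)/2p}
\bigg(C+L\log^{\gamma_d/p}\Big(2+\frac{C^pm_\mu t^{(1-\beta)/2}}{L^p\kappa^{1/2}}\Big)\bigg).
\]
\end{corollary}

\begin{example}[Domains satisfying \Par{\alpha,d}]\leavevmode
\begin{enumerate}
\item[$(i)$] A compact subset of $\RR^d$ satisfies \Par{d,d}, with $L$ the side length of an enclosing cube. This gives \eqref{eq:new}.
\item[$(ii)$] Every finite union of Lipschitz images of $[0,1]^d$ satisfies \Par{d,d}. To see this, place the domains of the maps in closed, pairwise disjoint subcubes of $\Omega$. This covers compact $d$-dimensional $C^1$ submanifolds of any Euclidean space.
\item[$(iii)$] The von Koch curve has a H\"older parametrization of order $\log3/\log4$. A product of three such curves therefore satisfies \Par{\alpha,3} with $\alpha=3\log4/\log3$, and no logarithm occurs at $p=\alpha/2$.
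\end{enumerate}
\end{example}

\begin{remark}\leavevmode
\begin{enumerate}
\item[$(i)$] (On the conditions) Theorem \ref{thm:main} needs neither stationarity nor $\EE[\hat\mu]=\mu$. Lemma \ref{lem:var} below also shows that, up to a factor $4$ in $\kappa$, it suffices to check \PVar{} for one set at a time.
\item[$(ii)$] (Tails) Let $d\geq3$ and $E=\{\KR^p_{p,C}(\hat\mu,\mu)>s\}$. Conditionally on $E$, condition \eqref{eq:ms} holds with $\sigma^2/\PP(E)$ in place of $\sigma^2$. Applying the theorem to the conditional law gives $\PP(E)\lesssim_d(C^p+L^p)^2\sigma^2/s^2$.
\item[$(iii)$] (Two samples) By the triangle inequality, $\EE[|\KR_{p,C}(\hat\mu_t,\hat\nu_s)-\KR_{p,C}(\mu,\nu)|]$ is at most the sum of the two one-sample bounds.
\end{enumerate}
\end{remark}

\subsection{Implications for the Wasserstein distance}

Applying Theorem \ref{thm:main} on dyadic shells gives a result for unbounded supports. The proof is in Appendix \ref{app:B}.

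\begin{corollary}[Independent samples]\label{cor:W}
Let $d=2p\geq3$ and $r>2p$. Let $\hat\mu_n$ be the empirical measure of $n$ independent observations from a probability measure $\mu$ on $\RR^d$. Then
\[
\EE[W_p^p(\hat\mu_n,\mu)]\lesssim_{d,r}\Big(\int|x|^r\,d\mu(x)\Big)^{p/r}n^{-1/2}.
\]
If $\mu$ is supported in $[0,1]^d$, then $\PP\big(W_p^p(\hat\mu_n,\mu)\geq c_dn^{-1/2}+s\big)\leq e^{-2ns^2}$ for all $s>0$, where $c_d$ depends only on $d$.
\end{corollary}

\subsection{Proof of Theorem \ref{thm:main}}

The dyadic bound prices each fluctuation of mass as if it had to jump across a whole cube. If the cube carries enough mass, the fluctuation can instead be passed along in many short steps, which is cheaper for $q>1$. Long jumps are thus needed only across nearly empty regions. Such regions use up volume, so they cannot be abundant at all scales. We make this precise on the dual side, after one observation on \eqref{eq:ms}.

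\begin{lemma}\label{lem:var}
Assume \eqref{eq:ms} and put $\xi:=\mu-\hat\mu$. Then $\|\int h\,d\xi\|_2\leq2\sigma$ for every Borel function $h$ with values in $[-1,1]$. Moreover, $\sum_i\EE[\xi(A_i)^2]\leq4\sigma^2$ for every countable family of disjoint Borel sets $A_i$.
\end{lemma}

\begin{proof}
We have $\int h\,d\xi=\int_0^1\big(\xi(\{h>s\})-\xi(\{h<-s\})\big)\,ds$, so Minkowski's inequality gives the first claim. For a finite family, apply it to $h=\sum_i\eps_i\mathbf 1_{A_i}$ and average the squared bound over all signs $\eps_i=\pm1$. Countable families follow by monotone convergence.
\end{proof}

The next lemma inserts a function between two dual potentials. On each cube of a suitable partition, its slope is controlled by the size of the cube. On the cubes that are coarser than prescribed, it also leaves a definite gap.

\begin{lemma}[Intermediate potential]\label{lem:potential}
Let $q\geq1$ and let $\PC$ be a dyadic partition. Let $\varphi,\psi\colon\Omega\to[0,1]$ be continuous with $\varphi(x)-\psi(y)\leq|x-y|^q$ for all $x,y$. There are a Lipschitz function $g$ with $\varphi\leq g\leq\psi$ and a dyadic partition $\SC\subseteq\PC\cup\PC^\circ$ such that, for a constant $c_0$ depending only on $q$,
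\begin{enumerate}
\item[$(i)$] $g$ is $c_0\ell_S^{q-1}$-Lipschitz on each $S\in\SC$;
\item[$(ii)$] $\sup_S\varphi\leq\inf_Sg-\ell_S^q$ for each $S\in\SC\setminus\PC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b:=2^q+1$, $\Lambda:=bq3^{q-1}+1$ and $c_0:=bq(3\Lambda)^{q-1}$. Then $\Lambda^q=c_0+\Lambda^{q-1}\geq c_0+1$. Define
\[
g(x):=\min_{y\in\Omega}\big(\psi(y)+b|x-y|^q\big).
\]
This function is Lipschitz and satisfies $\varphi\leq g\leq\psi$. For each $x$ choose a minimizer $y_x$, and put $R(x):=|x-y_x|\leq1$.

Call a dyadic cube $Q$ \emph{wide} if $R(z)\geq\Lambda\ell_Q$ for some $z\in Q$. Let $\SC$ consist of the maximal cubes among those that are wide or belong to $\PC$. Since $\PC$ covers $\Omega$, the family $\SC$ is a dyadic partition contained in $\PC\cup\PC^\circ$.

Let $S\in\SC$. Either $S=\Omega$ or the parent of $S$ is not wide. In both cases $R\leq2\Lambda\ell_S$ on $S$. For $x,x'\in S$ we obtain
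\[
g(x')-g(x)\leq b\big(|x'-y_x|^q-|x-y_x|^q\big)\leq bq\,(R(x)+\ell_S)^{q-1}|x-x'|\leq c_0\ell_S^{q-1}|x-x'|,
\]
which proves $(i)$.

If $S\notin\PC$, then $S$ is wide. Choose $z\in S$ with $R(z)\geq\Lambda\ell_S$. Every $x\in S$ satisfies $|x-y_z|\leq2R(z)$. Using $(i)$, we get
\[
\varphi(x)\leq\psi(y_z)+2^qR(z)^q=g(z)-R(z)^q\leq\inf_Sg+c_0\ell_S^q-\Lambda^q\ell_S^q\leq\inf_Sg-\ell_S^q.\qedhere
\]
\end{proof}

Given $\mu,\nu\in\MC(\Omega)$ and $\xi:=\mu-\nu$, define for dyadic cubes $Q$ and $S$
\begin{equation}\label{eq:defs}
\eta_Q:=\sum_{Q'\in\ch(Q)}|\xi(Q')|,\qquad
F_S:=\ell_S^{d+q-1}\sum_{Q\supseteq S}\ell_Q^{1-d}\eta_Q,\qquad
a_S:=\ell_S^q\,\mu(S).
\end{equation}
The second sum runs over $S$ and its dyadic ancestors. Its term $Q=S$ shows that $\ell_S^q|\xi(S)|\leq F_S$. In the following bound, the mass of $\mu$ appears with a negative sign.

\begin{proposition}[Refined dyadic bound]\label{prop:refined}
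Let $q\geq1$. There is a constant $c_1$, depending only on $d$ and $q$, such that for all $\mu,\nu\in\MC(\Omega)$, all $\tau>0$ and every dyadic partition $\PC$,
\[
T_{q,\tau}(\mu,\nu)\leq\Big(\frac\tau2+2\Big)|\xi(\Omega)|+c_1\sum_{S\in\PC}(F_S+a_S)+\sum_{S\in\PC^\circ}(c_1F_S-a_S)_+.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Duality.} If one measure vanishes, then $T_{q,\tau}(\mu,\nu)=\frac\tau2|\xi(\Omega)|$ and we are done. Otherwise, scale the heavier measure down to the mass of the lighter one, and call the resulting pair $\mu'\leq\mu$, $\nu'\leq\nu$. Couplings of $\mu'$ and $\nu'$ are sub-couplings of $\mu$ and $\nu$. Hence $T_{q,\tau}(\mu,\nu)\leq\frac\tau2|\xi(\Omega)|+W_q^q(\mu',\nu')$.

By Kantorovich duality \citep[Theorem 5.10]{villani}, $W_q^q(\mu',\nu')=\int\varphi\,d\mu'-\int\psi\,d\nu'$ for continuous functions satisfying
\[
\varphi(x)=\min_y\big(\psi(y)+|x-y|^q\big),\qquad\psi(y)=\max_x\big(\varphi(x)-|x-y|^q\big).
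\]
The oscillation of $\psi$ is at most one. After adding a common constant we may assume $\min\psi=0$, so that $0\leq\varphi\leq\psi\leq1$. Therefore
\begin{equation}\label{eq:step1}
T_{q,\tau}(\mu,\nu)\leq\Big(\frac\tau2+1\Big)|\xi(\Omega)|+\int\varphi\,d\mu-\int\psi\,d\nu.
\end{equation}

\emph{Step 2: Estimate on each cube.} Take $g$ and $\SC$ from Lemma \ref{lem:potential}. On $S\in\SC$ we have $\psi\geq\inf_Sg$, and the oscillation of $g$ is at most $c_0\ell_S^q$. Thus
\begin{align}
\int_S\varphi\,d\mu-\int_S\psi\,d\nu
&\leq\big(\sup_S\varphi-\inf_Sg\big)\mu(S)+\big(\inf_Sg\big)\,\xi(S)\notag\\
&\leq g_S\,\xi(S)+c_0F_S+\begin{cases}c_0a_S&\text{if }S\in\PC,\\-a_S&\text{if }S\notin\PC.\end{cases}\label{eq:step2}
\end{align}
The first case uses $\varphi\leq g$, and the second uses Lemma \ref{lem:potential}$(ii)$.

\emph{Step 3: Summation over the tree.} Telescoping gives
\[
\sum_{S\in\SC}g_S\,\xi(S)=g_\Omega\,\xi(\Omega)+\sum_{Q\in\SC^\circ}\sum_{Q'\in\ch(Q)}(g_{Q'}-g_Q)\,\xi(Q').
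\]
Let $Q\in\SC^\circ$ and $Q'\in\ch(Q)$. The $L^1$ Poincar\'e inequality on $Q$ and Lemma \ref{lem:potential}$(i)$ yield
\[
|g_{Q'}-g_Q|\leq2^d\ell_Q^{-d}\int_Q|g-g_Q|\,dx\lesssim_d\ell_Q^{1-d}\int_Q|\nabla g|\,dx\lesssim_{d,q}\ell_Q^{1-d}\sum_{S\in\SC,\,S\subset Q}\ell_S^{d+q-1}.
\]
We insert this bound, exchange the sums over $Q$ and $S$, and use $0\leq g\leq1$. For some $c_2=c_2(d,q)$, this gives
\begin{equation}\label{eq:step3}
\sum_{S\in\SC}g_S\,\xi(S)\leq|\xi(\Omega)|+c_2\sum_{S\in\SC}F_S.
\end{equation}
Put $c_1:=c_0+c_2$. By \eqref{eq:step1}--\eqref{eq:step3},
\[
T_{q,\tau}(\mu,\nu)\leq\Big(\frac\tau2+2\Big)|\xi(\Omega)|+c_1\sum_{S\in\SC\cap\PC}(F_S+a_S)+\sum_{S\in\SC\setminus\PC}(c_1F_S-a_S).
\]
The claim follows because $\SC\setminus\PC\subseteq\PC^\circ$.
\end{proof}

The last lemma performs the sum over all scales without a logarithmic loss.

\begin{lemma}[Summation over scales]\label{lem:sum}
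Let $q>0$, let $\mu,\omega\in\MC(\Omega)$, and put $a_Q=\ell_Q^q\mu(Q)$. Then, with the sum taken over dyadic cubes of all generations,
\[
\sum_{Q:\ a_Q>\omega(Q)}\frac{\omega(Q)^2}{a_Q}\leq\frac{4}{1-2^{-q}}\,\omega(\Omega).
\]
\end{lemma}

\begin{proof}
For $u,a\geq0$ put $B(u,a):=\min_{0\leq s\leq1}\big(s^2u+(1-s)^2a\big)$, which equals $ua/(u+a)$ if $u+a>0$. As a minimum of linear forms, $B$ is superadditive. With $\vartheta:=2^{-q}$ we have $\sum_{Q'\in\ch(Q)}a_{Q'}=\vartheta a_Q$. Hence
\[
\Delta_Q:=B(\omega(Q),a_Q)-\sum_{Q'\in\ch(Q)}B(\omega(Q'),a_{Q'})\geq B(\omega(Q),a_Q)-B(\omega(Q),\vartheta a_Q)\geq0.
\]
For $a>u$,
\[
B(u,a)-B(u,\vartheta a)=\frac{(1-\vartheta)u^2a}{(u+a)(u+\vartheta a)}\geq\frac{1-\vartheta}{4}\cdot\frac{u^2}{a}.
\]
Finally, the sum of $\Delta_Q$ over the first $J$ generations telescopes. It is at most $B(\omega(\Omega),a_\Omega)\leq\omega(\Omega)$ for every $J$.
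\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition \eqref{eq:ms} is preserved by push-forward. By Lemma \ref{lem:transfer}, it therefore suffices to show, for $\XC=\Omega$, $q=d/2$ and all $\tau>0$, that
\begin{equation}\label{eq:goal}
\EE[T_{q,\tau}(\mu,\hat\mu)]\lesssim_d\tau\sigma+\sigma\log^{\gamma_d}(2+\tau m_\mu/\sigma).
\end{equation}
The cases $d=1$ and $d=2$ are Lemmas \ref{lem:classical} and \ref{lem:plane}. Let $d\geq3$, so that $q>1$. We use the notation \eqref{eq:defs} with $\nu=\hat\mu$.

\emph{Step 1: A deterministic weight.} Put
\[
w(x):=\sup_{Q\ni x}\ell_Q^{-d/2}\|\eta_Q\|_2,
\]
where the supremum is over dyadic cubes. For $s>0$, the set $\{w>s\}$ is the union of the maximal cubes $Q$ with $\ell_Q^d<s^{-2}\EE[\eta_Q^2]$. These cubes are disjoint, and $\eta_Q^2\leq2^d\sum_{Q'\in\ch(Q)}\xi(Q')^2$. By Lemma \ref{lem:var}, the volume of $\{w>s\}$ is thus at most $2^{d+2}\sigma^2/s^2$. The measure $\omega(dx):=w(x)\,dx$ consequently satisfies
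\begin{equation}\label{eq:omega}
\omega(\Omega)\leq\int_0^\infty1\wedge\frac{2^{d+2}\sigma^2}{s^2}\,ds=2^{d/2+2}\sigma.
\end{equation}
If $Q\supseteq S$, then $\|\eta_Q\|_2\leq\ell_Q^{d/2}\inf_Sw$. Minkowski's inequality and $d=2q$ give
\begin{equation}\label{eq:F}
\|F_S\|_2\leq\ell_S^d\,\big(\inf_Sw\big)\sum_{Q\supseteq S}\Big(\frac{\ell_S}{\ell_Q}\Big)^{q-1}\leq\frac{\omega(S)}{1-2^{1-q}}.
\end{equation}
This geometric series is the only place where $d\geq3$ is needed.

\emph{Step 2: Choice of the partition.} Fix $J\in\NN$. Let $\PC$ consist of the maximal cubes among those that satisfy $a_Q\leq\omega(Q)$ or belong to $\DC_J$. This is a deterministic dyadic partition. By its definition and by \eqref{eq:F},
\[
\sum_{S\in\PC}\big(\EE[F_S]+a_S\big)\lesssim_d\omega(\Omega)+2^{-Jq}m_\mu.
\]
Every $S\in\PC^\circ$ satisfies $a_S>\omega(S)$. We combine the inequality $(x-a)_+\leq x^2/(4a)$, valid for $a>0$, with \eqref{eq:F} and Lemma \ref{lem:sum} to obtain
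\[
\sum_{S\in\PC^\circ}\EE\big[(c_1F_S-a_S)_+\big]\leq\sum_{S\in\PC^\circ}\frac{c_1^2\,\EE[F_S^2]}{4a_S}\lesssim_d\sum_{S:\ a_S>\omega(S)}\frac{\omega(S)^2}{a_S}\lesssim_d\omega(\Omega).
\]

\emph{Step 3: Conclusion.} Apply Proposition \ref{prop:refined} to each realization of $\hat\mu$ and take expectations. Using $\EE[|\xi(\Omega)|]\leq\sigma$, Step 2 and \eqref{eq:omega}, we find
\[
\EE[T_{q,\tau}(\mu,\hat\mu)]\lesssim_d(\tau+1)\,\sigma+2^{-Jq}m_\mu.
\]
Letting $J\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\section{ST point processes that are extremal for the variance condition}\label{sec:process}

For the lower bounds we need stationary processes that satisfy \PVar{} and yet reveal only about $t^{1-\beta}$ independent observations by time $t$. We obtain them by letting a binary counter decide when an earlier observation is repeated.

Let $U$ be a uniformly distributed $2$-adic integer. In other words, its binary digits at the positions $0,1,2,\dots$ are independent fair bits. Define the set of positions
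\[
H:=\big\{j\geq0:\ \lceil(1-\beta)(j+1)\rceil>\lceil(1-\beta)j\rceil\big\}.
\]
Call $s,s'\in\ZZ$ \emph{equivalent} if $U+s$ and $U+s'$ have the same digits at all positions in $H$. Let $P$ be a probability measure on $\XC$. Given $U$, attach to the equivalence classes independent marks with law $P$, and let $Y_s$ be the mark of the class of $s$. For $\beta=0$ all classes are singletons, and we recover independent sampling.

\begin{proposition}\label{prop:counter}
For every $\beta\in[0,1)$, the sequence $(Y_s)_{s\in\ZZ}$ is strictly stationary with marginal law $P$. For all $t\in\NN$,
\begin{enumerate}
\item[$(i)$] $\Var\big(\sum_{s=1}^t\mathbf 1_A(Y_s)\big)\leq2t^{1+\beta}P(A)$ for every Borel set $A$;
\item[$(ii)$] $Y_1,\dots,Y_t$ take at most $8t^{1-\beta}$ distinct values.
\end{enumerate}
In particular, $\Xi=\sum_{s\in\ZZ}\delta_{(Y_s,s)}$ has population measure $P$ and satisfies \PVar{} with $\kappa=2$ and $t_0=1$.
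\end{proposition}

The proof is in Appendix \ref{app:C}.

\section{Lower bounds for estimation in Kantorovich--Rubinstein distance}\label{sec:lower}

We first treat the empirical measure and then arbitrary estimators. Both results are proved in Appendix \ref{app:D}.

\subsection{Lower bounds for the plug-in estimator}

\begin{proposition}[Long-range dependence]\label{prop:plugin}
Let $\mu$ be a probability measure on $\XC$ that gives mass at most $br^\alpha$ to every ball of radius $r$, where $b,\alpha>0$. Let $\Xi$ be the process of Proposition \ref{prop:counter} with $P=\mu$. Then, almost surely, for all $t\in\NN$, $p\geq1$ and $C>0$,
\[
\KR_{p,C}(\hat\mu_t,\mu)\geq\frac14\Big(C\wedge\big((16b)^{-1/\alpha}\,t^{(-1+\beta)/\alpha}\big)\Big).
\]
\end{proposition}

This confirms the conjecture in \citet[Remark 5.4]{struleva}. For the uniform law on $[0,1]^d$ and fixed $C$, the bound matches \eqref{eq:old} if $d>2p$ and \eqref{eq:new} if $d=2p\geq3$.

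\subsection{Minimax lower bounds}

For $\beta\in[0,1)$, let $\mathfrak S_\beta$ be the class of weakly time-stationary point processes on $\XC\times\ZZ$ with $m_\mu\leq1$ that satisfy \PVar{} with $\kappa=2$ and $t_0=1$. Let $\mathfrak S_{\rm Poi}$ be the class of time-homogeneous Poisson processes on $\XC\times\RR$ with $m_\mu\leq1$; for this class we set $\beta=0$. For either class $\mathfrak S$, define
\[
\mathcal R_t:=\inf_{\tilde\mu}\ \sup_{\Xi\in\mathfrak S}\ \EE[\KR_{p,C}(\tilde\mu,\mu)].
\]
The infimum is over all $\MC(\XC)$-valued estimators based on the restriction of $\Xi$ to $\XC\times(0,t]$.

\begin{theorem}[Minimax rates]\label{thm:minimax}
Let $p\geq1$, $C>0$, $\beta\in[0,1)$ and $t\in\TC$ with $t\geq1$. Put $n=t^{1-\beta}$.
\begin{enumerate}
\item[$(i)$] (Critical dimension) If $1\leq d\leq2p$ and $\XC=\XC_{d,p}$, then
\[
\mathcal R_t\asymp_{d,p}C\wedge\Big(Cn^{-1/2p}+n^{-1/2p}\log^{\gamma_d/p}(2+C^pn^{1/2})\Big).
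\]
\item[$(ii)$] (Other dimensions) If $\XC=([0,1]^d,|\cdot|)$ and $d\neq2p$, then
\[
\mathcal R_t\asymp_{d,p}C\wedge\bigg(Cn^{-1/2p}+\begin{cases}C^{1-d/2p}n^{-1/2p}&\text{if }d<2p,\\n^{-1/d}&\text{if }d>2p\end{cases}\bigg).
\]
\end{enumerate}
In all cases the empirical measure $\hat\mu_t$ attains the rate.
\end{theorem}

For $d=2p$, the space $\XC_{d,p}$ is the ordinary cube, so the theorem covers the cube in every dimension. There a logarithm occurs only for $(d,p)=(2,1)$, and its exponent is $1/2$.

\appendix

\section{Proofs of the properties of the KRD}\label{app:A}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
For $f\in\FC(Z)$ and a sub-coupling $\pi$,
\[
\int f\,d(\mu-\nu)=\int\big(f(x)-f(y)\big)\,d\pi+\int f\,d(\mu-\pi_1)-\int f\,d(\nu-\pi_2).
\]
The absolute value of the right-hand side is at most the objective in \eqref{eq:KR}. This proves the inequality.

Let $p=1$. Adjoin to $(\XC,\rho\wedge C)$ a point at distance $C/2$ from all others, and put mass there to equalize the total masses of $\mu$ and $\nu$. By \citet[Proposition 2.2]{struleva}, $\KR_{1,C}(\mu,\nu)$ is the $W_1$ distance between the augmented measures. Equality now follows from the Kantorovich--Rubinstein theorem, since a $1$-Lipschitz function vanishing at the new point restricts to an element of $\FC(\XC)$.
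\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
A continuous surjection between compact metric spaces has a Borel right inverse \citep[Theorem 6.9.7]{bogachev}. Let $\Psi\colon\XC\to K$ be one for $\Phi$. A sub-coupling of $\Psi_\#\mu$ and $\Psi_\#\nu$ is concentrated on $K^2$. Its image under $(\Phi,\Phi)$ is a sub-coupling of $\mu$ and $\nu$ with the same mass. It remains to use $\rho^p(\Phi(u),\Phi(v))\leq L^p|u-v|^{d/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dyadic}]
For $j=J,J-1,\dots,j_0$ in turn, match within each $Q\in\DC_j$ as much as possible of the mass that is still unmatched. After stage $j$, at most one of the two measures has unmatched mass in $Q$, and its amount is $|\mu(Q)-\nu(Q)|$. Stage $J$ moves mass at most $m_\mu$ over distance at most $2^{-J}$. Stage $j-1$ moves mass at most $V_j$ over distance at most $2^{-(j-1)}$. The resulting sub-coupling satisfies $m_\mu+m_\nu-2m_\pi=V_{j_0}$.
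\end{proof}

\section{Additional proofs for the upper bounds}\label{app:B}

In the next two lemmas, $\mu$ and $\hat\mu$ are measures on $\Omega$ that satisfy \eqref{eq:ms}. The first lemma recovers \eqref{eq:old} on the cube, in the form that we need.

\begin{lemma}\label{lem:classical}
For all $q,\tau>0$,
\[
\EE[T_{q,\tau}(\mu,\hat\mu)]\lesssim_{d,q}\tau\sigma+\begin{cases}
\tau^{1-d/2q}\sigma&\text{if }d<2q,\\
\sigma\log(2+\tau m_\mu/\sigma)&\text{if }d=2q,\\
\sigma^{2q/d}&\text{if }d>2q,\ m_\mu\leq1\text{ and }\sigma\leq2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:var} and the Cauchy--Schwarz inequality give $\EE[V_j]\leq2\sigma2^{jd/2}$. We insert this in Proposition \ref{prop:dyadic}.

For $d\leq2q$, let $j_0\geq0$ be minimal with $2^{-j_0q}\leq\tau$. Then $\tau2^{j_0d/2}\lesssim\tau+\tau^{1-d/2q}$. If $d<2q$, let $J\to\infty$ and note that $\sum_{j>j_0}2^{j(d/2-q)}\lesssim\tau^{1-d/2q}$. If $d=2q$, let $J\geq j_0$ be minimal with $2^{-Jq}m_\mu\leq\sigma$, so that $J-j_0\lesssim\log(2+\tau m_\mu/\sigma)$.

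For $d>2q$, take $j_0=0$ and let $J\geq0$ be minimal with $2^{-Jd/2}\leq\sigma$. Then both $\sigma2^{J(d/2-q)}$ and $2^{-Jq}$ are at most a constant times $\sigma^{2q/d}$.
\end{proof}

\begin{lemma}\label{lem:plane}
If $d=2$, then $\EE[T_{1,\tau}(\mu,\hat\mu)]\lesssim\tau\sigma+\sigma\log^{1/2}(2+\tau m_\mu/\sigma)$.
\end{lemma}

\begin{proof}
We follow \citet{bl}. By Proposition \ref{prop:dual}, $T_{1,\tau}(\mu,\hat\mu)$ is the supremum of $\int f\,d\xi$ over $1$-Lipschitz functions with $|f|\leq\tau/2$, where $\xi=\mu-\hat\mu$. Extend such an $f$ by reflection to a $1$-Lipschitz function on $\RR^2$ of period $2$ in each variable. Write $f=\sum_{k\in\ZZ^2}f_ke_k$ with $e_k(x)=e^{i\pi k\cdot x}$, and let $\|k\|$ be the Euclidean norm. Parseval's identity for $f$ and $\nabla f$ gives
\[
\sum_k(\tau^{-2}+\|k\|^2)\,|f_k|^2\leq\tfrac14+\pi^{-2}\leq1.
\]
Convolution with the centered Gaussian of covariance $\eps^2I$ changes $f$ by at most $2\eps$ and multiplies $f_k$ by $e^{-\pi^2\eps^2\|k\|^2/2}$. By the Cauchy--Schwarz inequality,
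\[
T_{1,\tau}(\mu,\hat\mu)\leq2\eps(m_\mu+m_{\hat\mu})+\bigg(\sum_kb_k\Big|\int e_k\,d\xi\Big|^2\bigg)^{1/2},\qquad b_k:=\frac{e^{-\pi^2\eps^2\|k\|^2}}{\tau^{-2}+\|k\|^2}.
\]
We have $\EE[m_{\hat\mu}]\leq m_\mu+\sigma$, and $\EE[|\int e_k\,d\xi|^2]\leq8\sigma^2$ by Lemma \ref{lem:var}.

The sum of $b_k$ over $\|k\|\leq1/\tau$ is $O(1+\tau^2)$. For $R\geq1/\tau$, the annulus $R<\|k\|\leq2R$ contributes $O(e^{-\pi^2\eps^2R^2})$. Hence $\sum_kb_k\lesssim\tau^2+\log(2+\tau/\eps)$. The claim follows by choosing $\eps=\sigma/(m_\mu+\sigma)$ and using $\log(2+\tau+x)\leq\tau+\log(2+x)$ for $x\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:W}]
The claim is trivial if $\int|x|^r\,d\mu$ is zero or infinite, so by scaling we may assume that it equals one. Put $B_0:=\{|x|\leq1\}$ and $B_k:=\{2^{k-1}<|x|\leq2^k\}$ for $k\geq1$. Then $\mu(B_k)\leq2^{-(k-1)r}$ for all $k\geq0$.

Let $C_k:=2^{k+1}$, and take an optimal sub-coupling for $\KR_{p,C_k}(\hat\mu_n|_{B_k},\mu|_{B_k})$ on each shell. The unmatched parts of $\hat\mu_n$ and $\mu$ have the same total mass, and we couple them arbitrarily. Since $|x-y|^p\leq2^{p-1}(|x|^p+|y|^p)$, each unit of unmatched mass in $B_k$ is charged at most $C_k^p/2$. Therefore
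\[
W_p^p(\hat\mu_n,\mu)\leq\sum_{k\geq0}\KR_{p,C_k}^p(\hat\mu_n|_{B_k},\mu|_{B_k}).
\]
Apply Theorem \ref{thm:main} on $[-2^k,2^k]^d$ with $L=2^{k+1}$ and $\sigma^2=2^{-(k-1)r}/n$. The expectation of the $k$-th term is then at most a constant times $2^{k(p-r/2)}n^{-1/2}$, which is summable because $r>2p$.

On the unit cube, changing one observation changes $W_p^p(\hat\mu_n,\mu)$ by at most $1/n$. The tail bound thus follows from McDiarmid's inequality.
\end{proof}

\section{Proof of the properties of the extremal processes}\label{app:C}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Since $U+1$ has the same law as $U$, the law of the random equivalence relation is invariant under shifts of $\ZZ$. This gives stationarity. Given $U$, each $Y_s$ has law $P$.

Fix $t$ and choose $k\geq0$ with $t\leq2^k<2t$. The set $H$ has $h:=\lceil(1-\beta)k\rceil$ elements below $k$. The numbers $U+1,\dots,U+t$ have distinct residues modulo $2^k$, and within one class $h$ of the lowest $k$ digits are fixed. Each class therefore has at most $2^{k-h}\leq2t^\beta$ elements in $\{1,\dots,t\}$. Denote these class sizes by $N_1,N_2,\dots$. The conditional mean of $\sum_{s=1}^t\mathbf 1_A(Y_s)$ given $U$ is constant, so
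\[
\Var\Big(\sum_{s=1}^t\mathbf 1_A(Y_s)\Big)=P(A)(1-P(A))\,\EE\Big[\sum_iN_i^2\Big]\leq2t^{1+\beta}P(A).
\]
This proves $(i)$, and summing over a partition gives \PVar{}.

As $s$ runs from $1$ to $t$, at most one carry into position $k$ occurs. The string of digits of $U+s$ at positions $k,k+1,\dots$ thus takes at most two values. Hence at most $2\cdot2^h\leq8t^{1-\beta}$ classes meet $\{1,\dots,t\}$, which proves $(ii)$.
\end{proof}

\section{Proofs of the lower bounds}\label{app:D}

\subsection{Proof of the lower bound for the plug-in estimator}

\begin{proof}[Proof of Proposition \ref{prop:plugin}]
Put $r:=(16bt^{1-\beta})^{-1/\alpha}$. Let $G$ be the set of points at distance at least $r$ from the support of $\hat\mu_t$. Proposition \ref{prop:counter}$(ii)$ gives $\mu(G)\geq1-8t^{1-\beta}br^\alpha=1/2$. For any sub-coupling $\pi$ of $\hat\mu_t$ and $\mu$, the objective in \eqref{eq:KR} is at least
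\[
r^p\pi_2(G)+\frac{C^p}{2}\big(\mu(G)-\pi_2(G)\big)\geq\frac14(C\wedge r)^p.\qedhere
\]
\end{proof}

\subsection{Proof of the minimax rates}

Put $M:=\lceil16n\rceil$. A \emph{design} is a vector $y\in\XC^M$, with repetitions allowed. For a signed measure $\zeta$ on $Z=\{y_1,\dots,y_M\}$, put $\|\zeta\|_y:=\sup_{f\in\FC(Z)}|\int f\,d\zeta|$. With independent uniform signs $\eps_i$, define
\[
\Rad:=\sup_{y\in\XC^M}\frac1M\,\EE\Big[\Big\|\sum_{i=1}^M\eps_i\delta_{y_i}\Big\|_y\Big].
\]
We may also use designs with fewer than $M$ points. Indeed, padding with copies of $y_1$ leaves $Z$ unchanged and, by Jensen's inequality, does not decrease the expectation.

We use the Kahane--Khintchine inequality in the form of \citet{lo}: for vectors $v_i$ in a normed space, $\EE[\|\sum_i\eps_iv_i\|^2]\leq2\,\EE[\|\sum_i\eps_iv_i\|]^2$.

\begin{lemma}\label{lem:rad}
For each of the classes $\mathfrak S_\beta$ and $\mathfrak S_{\rm Poi}$, we have $\mathcal R_t\geq\frac1{256}\Rad^{1/p}$.
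\end{lemma}

\begin{proof}
Let $\Gamma$ be a point process on $\{1,\dots,M\}\times\TC$ whose population measure is the uniform law on the labels $1,\dots,M$. For $\mathfrak S_\beta$ we take the process of Proposition \ref{prop:counter}, and for $\mathfrak S_{\rm Poi}$ the Poisson process. Let $V$ be the set of labels that do not occur during $(0,t]$. By symmetry, $\PP(i\in V)$ does not depend on $i$. It is at least $1-8n/M\geq1/2$ in the first case and equals $e^{-t/M}\geq1/2$ in the second.

Fix a design $y$. For $\theta\in\{0,1\}^M$, construct $\Xi^\theta$ from $\Gamma$ by moving the points with label $i$ to $y_i$ if $\theta_i=1$ and deleting them otherwise. Its population measure is $\mu^\theta=M^{-1}\sum_i\theta_i\delta_{y_i}$. It belongs to the class under consideration; for $\mathfrak S_\beta$ this follows from Proposition \ref{prop:counter}$(i)$.

Now let $\theta$ be uniform and independent of $\Gamma$, and obtain $\theta'$ from $\theta$ by flipping the coordinates in $V$. Then $(\Gamma,\theta')$ has the same law as $(\Gamma,\theta)$, and $\Xi^\theta$ and $\Xi^{\theta'}$ agree during $(0,t]$. The triangle inequality and Proposition \ref{prop:dual} show that every estimator satisfies
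\[
2\sup_{\Xi\in\mathfrak S}\EE[\KR_{p,C}(\tilde\mu,\mu)]\geq\EE[\KR_{p,C}(\mu^\theta,\mu^{\theta'})]\geq\EE[X^{1/p}],\qquad X:=\frac1M\Big\|\sum_{i\in V}\eps_i\delta_{y_i}\Big\|_y,
\]
where $\eps_i=2\theta_i-1$.

Define $X_0$ like $X$, but with the sum over all labels. Jensen's inequality with respect to $V$ gives $\EE[X]\geq\EE[X_0]/2$. Jensen's inequality with respect to the signs outside $V$ gives $\EE[X^2]\leq\EE[X_0^2]\leq2\,\EE[X_0]^2$. By the Paley--Zygmund inequality, $\PP(X\geq\EE[X_0]/4)\geq1/32$. Hence $\EE[X^{1/p}]\geq\EE[X_0]^{1/p}/128$, and it remains to take the supremum over $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Put $\tau=C^p$. Then $\KR_{p,C}^p=T_{q,\tau}$, with $q=d/2$ in $(i)$ and $q=p$ in $(ii)$.

\emph{Upper bounds.} The measure $\hat\mu_t$ satisfies \eqref{eq:ms} with $\sigma^2=2/n$. We apply \eqref{eq:goal} in $(i)$ and Lemma \ref{lem:classical} in $(ii)$. The choice $\pi=0$ gives in addition $\EE[\KR^p_{p,C}(\hat\mu_t,\mu)]\leq C^p$. Jensen's inequality then yields the stated rates.

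\emph{Lower bounds.} By Lemma \ref{lem:rad} and $M\asymp n$, it suffices to prove
\begin{equation}\label{eq:radgoal}
\Rad\gtrsim\tau M^{-1/2}\qquad\text{and}\qquad\Rad\gtrsim\tau\wedge\begin{cases}
\tau^{1-d/2q}M^{-1/2}&\text{if }d<2q,\\
M^{-1/2}\log^{\gamma_d}(2+\tau M^{1/2})&\text{if }d=2q,\\
M^{-q/d}&\text{if }d>2q.
\end{cases}
\end{equation}

\emph{Step 1: Grids.} Let $j\in\NN$ with $j^d\leq M$. Use each point of $\{1/j,\dots,1\}^d$ exactly $\lfloor M/j^d\rfloor$ times. Every function on this grid with values $\pm h/2$ belongs to $\FC(Z)$, where $h=\tau\wedge j^{-q}$ for $j\geq2$ and $h=\tau$ for $j=1$. Khintchine's inequality gives
\[
\Rad\geq\tfrac14\,h\,j^{d/2}M^{-1/2}.
\]
We make three choices of $j$.
\begin{enumerate}
\item[(a)] The choice $j=1$ gives $\Rad\gtrsim\tau M^{-1/2}$.
\item[(b)] The choice $j=\lfloor M^{1/d}\rfloor$ gives $\Rad\gtrsim\tau\wedge M^{-q/d}$.
\item[(c)] If $M^{-q/d}\leq\tau\leq1$, the choice $j=\lfloor\tau^{-1/q}\rfloor$ gives $\Rad\gtrsim\tau^{1-d/2q}M^{-1/2}$.
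\end{enumerate}
Bound (a) is the first claim in \eqref{eq:radgoal}. Bound (b) gives the second claim if $d>2q$ or $d=2q\geq3$. If $d<2q$, use (b) for $\tau<M^{-q/d}$, (a) for $\tau>1$, and (c) in between.

It remains to treat $d=2q\in\{1,2\}$. If $\tau^2M<16$, the logarithm is bounded and (b) suffices. The case $\tau>1$ follows from the case $\tau=1$ and (a), because $\Rad$ is nondecreasing in $\tau$ and $\log(2+\tau M^{1/2})\leq\tau+\log(2+M^{1/2})$. We may thus assume $\tau\leq1$ and $\tau^2M\geq16$.

\emph{Step 2: The case $d=2$, $q=1$.} Put $j:=\lceil1/\tau\rceil$, $h:=1/(2j)$ and $k:=\lfloor M/j^2\rfloor$. Then $k\geq\tau^2M/8\geq2$. Divide $\Omega$ into $j^2$ equal squares, and inside each take the concentric square of side $h$. The smaller squares are at mutual distance at least $h$. Any function that is $1$-Lipschitz on each of them and vanishes at their centers is bounded by $h/2\leq\tau/2$. It therefore restricts to an element of $\FC(Z)$ for every design contained in their union.

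Choose $k$ independent uniform points in each small square. By \citet{akt}, the empirical measure $\lambda_k$ of $k\geq2$ independent points from the uniform law $\lambda$ on the unit square satisfies $\EE[W_1(\lambda_k,\lambda)]\gtrsim(\log k/k)^{1/2}$. By duality, symmetrization and scaling, each small square contributes at least $\frac12kh\,\EE[W_1(\lambda_k,\lambda)]$ to the expected Rademacher supremum. Some realization of the design does at least as well as the average. Since $j^2k\geq M/2$, we conclude that
\[
\Rad\gtrsim M^{-1}j^2h\,(k\log k)^{1/2}\gtrsim M^{-1/2}\log^{1/2}(2+\tau M^{1/2}).
\]

\emph{Step 3: The case $d=1$, $q=1/2$.} Take $y_i=i/M$. Consider the integers $j$ with $2\log_2(1/\tau)\leq j\leq\log_2M-1$. There are at least $\frac12\log_2(\tau^2M)$ of them. For $Q\in\DC_j$, let $u_Q$ be the tent function on $Q$ with value $1$ at the midpoint. Given signs $s_Q$, put $f_j:=2^{-j/2}\sum_{Q\in\DC_j}s_Qu_Q$. Then
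\[
|f_j|\leq2^{-j/2},\qquad|f_j(x)-f_j(x')|\leq2\min\big(2^{-j/2},\,2^{j/2}|x-x'|\big).
\]
Summing geometric series shows that $f:=\frac1{14}\sum_jf_j$ satisfies $|f|\leq\tau/2$ and $|f(x)-f(x')|\leq|x-x'|^{1/2}$. Hence $f\in\FC(Z)$.

Let $s_Q$ be the sign of $\sum_i\eps_iu_Q(y_i)$. The middle half of $Q$ contains at least $M2^{-j-2}$ design points, and $u_Q\geq1/2$ there. Khintchine's inequality gives $\EE[|\sum_i\eps_iu_Q(y_i)|]\gtrsim(M2^{-j})^{1/2}$. Each level $j$ thus contributes at least a constant times $M^{-1}\,2^{-j/2}\,2^j\,(M2^{-j})^{1/2}=M^{-1/2}$. Summing over the levels gives $\Rad\gtrsim M^{-1/2}\log(2+\tau M^{1/2})$, which completes the proof of \eqref{eq:radgoal}.
\end{proof}

\end{document}
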